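\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal F}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pp}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{convention}{Conventions}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{nonumberingp}{Proposition}

\begin{document}

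\title{O'Grady tenfolds and the Voisin filtration on hyper-K\"ahler eightfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective hyper-K\"ahler eightfold of $K3^{[4]}$-type with a divisor class of square $2m^2$, where $m\ge1$. We prove Voisin's conjecture that $X$ contains, for each $r\le4$, a subvariety of codimension $r$ swept out by $r$-dimensional constant cycle subvarieties. When $X$ is very general, we also prove that Voisin's filtration on zero-cycles is motivic. This covers infinitely many locally complete families. As an application, rational equivalence of points of the very general $X$ is detected by one-cycles on a cubic fourfold.
\end{abstract}

\thanks{\textit{2020 Mathematics Subject Classification:} 14C15, 14C25, 14J42}
\keywords{Chow groups, motives, hyper-K\"ahler varieties, constant cycle subvarieties, Voisin's filtration}

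\maketitle

\section{Introduction}

Let $X$ be a projective hyper-K\"ahler variety of dimension $2n$. According to Beauville \cite{Beau}, the conjectural Bloch--Beilinson filtration on the Chow ring of $X$ ought to split. For zero-cycles, this amounts to a decomposition
\begin{equation}\label{split}
A_0(X)=A_0(X)_{(0)}\oplus A_0(X)_{(2)}\oplus\dots\oplus A_0(X)_{(2n)}\ ,
\end{equation}
in which the piece $A_0(X)_{(2j)}$ is governed by $H^{2j,0}(X)$.

Voisin \cite{V16} has proposed a geometric origin for \eqref{split}. The orbit $O_x$ of a point $x$ under rational equivalence is a countable union of {\em constant cycle subvarieties}, i.e. subvarieties all of whose points have the same class in $A_0(X)$. The size of the orbits defines an increasing filtration
\[ S_iA_0(X):=\bigl\langle\, x\in X\ \big\vert\ \dim O_x\ge n-i\,\bigr\rangle\ .\]

\begin{conjecture}[Voisin]\label{conj} Let $X$ be a projective hyper-K\"ahler variety of dimension $2n$.

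\noindent
(i) For every $r\le n$, there is a subvariety of codimension $r$ in $X$ which is a union of $r$-dimensional constant cycle subvarieties.

\noindent
(ii) The filtration $S_\ast$ is motivic. That is, there are correspondences $\varpi_0,\dots,\varpi_n$, acting on holomorphic forms as the projectors onto the $H^{2j,0}(X)$, and acting on zero-cycles as the projectors of a decomposition \eqref{split} with
\[ S_iA_0(X)=\bigoplus_{j\le i}A_0(X)_{(2j)}\ .\]
\end{conjecture}

Part (i) is \cite[Conjecture 0.4]{V16}. Part (ii) is a version of \cite[Conjecture 0.8]{V16} that does not presuppose the Bloch--Beilinson filtration, cf. \cite{Via22}.

Much is known for varieties built from a surface, such as moduli spaces of (twisted) sheaves on K3 surfaces \cite{V16}, \cite{SYZ}, \cite{Via22}, \cite{CLZZ}, \cite{Maz}, and constant cycle Lagrangians exist on all varieties with a Lagrangian fibration \cite{Lin}. For $n\ge2$ these varieties have Picard number at least $2$, so they do not fill up a polarized moduli space. For arbitrary varieties of $K3^{[n]}$-type, the case $r=1$ is treated in \cite{CMP}. Beyond this, the locally complete families of $K3^{[n]}$-type studied in the literature come from cubic and Gushel--Mukai fourfolds, and there are finitely many of these in each dimension. The main examples are Fano varieties of lines \cite{V16} and double EPW sextics. For the latter, a constant cycle surface is provided by Zhang \cite{Zh}, and the motivic nature of $S_\ast$ is a theorem of Bolognesi--Laterveer \cite{BL}, which was the starting point of this work.

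In this paper, we prove Conjecture \ref{conj} for infinitely many locally complete families of eightfolds:

\begin{nonumbering}[= Theorem \ref{main} and Corollary \ref{all}] Let $m$ be any positive integer.

\noindent
(i) Conjecture \ref{conj}(i) holds for every projective variety of $K3^{[4]}$-type that has a divisor class of Beauville--Bogomolov square $2m^2$.

\noindent
(ii) Conjecture \ref{conj}(ii) holds for the very general member of each component of the moduli space of polarized varieties of $K3^{[4]}$-type of degree $2m^2$.
\end{nonumbering}

The case $m=1$ includes the eightfolds $Z(V)$ attached by Lehn--Lehn--Sorger--van Straeten to cubic fourfolds $V$ \cite{LLSS}. For large $m$ no projective model is available, and the proof does not use one. We realize $X$ as the base of an exceptional divisor in a tenfold $Y$ of O'Grady's deformation type OG10. The exceptional divisor has square $-2$, so together with the class of square $2m^2$ it yields an isotropic class. As a result $Y$ is birational to a twist of the intermediate Jacobian fibration of a cubic fourfold, and the degenerate fibers contain large orbits.

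To bring these orbits down to $X$, we show that the natural map $A_0(X)\to A_0(Y)$ is injective. This rests on Markman's work on isogenies and on a nilpotence statement for powers of the cubic. To see that {\em every\/} large orbit lies in the expected part of \eqref{split}, we use the Looijenga--Lunts--Verbitsky algebra of $Y$.

The cubic fourfold $V$ appearing in the proof also describes the first step of the filtration, much as a Gushel--Mukai fourfold does in \cite{BL}:

\begin{nonumberingp}[= Proposition \ref{aj}] Let $X$ be very general of $K3^{[4]}$-type and degree $2m^2$. There is a correspondence-induced map $A_0(X)\to A_1(V)_{hom}$ which restricts to an isomorphism
\[ S_1A_0(X)\cap A_0(X)_{hom}\ \xrightarrow{\cong}\ A_1(V)_{hom}\ .\]
Two points of $X$ are rationally equivalent if and only if they have the same image.
\end{nonumberingp}

We stress that this falls short of Conjecture \ref{conj} in general. The method is tied to the dimension $8$ and the degrees $2m^2$, and we prove (ii) only for very general members.

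\begin{convention} Varieties are complex unless stated otherwise, and subvarieties are closed and equidimensional. Chow groups and cohomology have rational coefficients. We use contravariant Chow motives, so that $A_j(X)=\Hom(\hh(X),\one(-j))$. For a hyper-K\"ahler variety $X$, we write $q$ for the Beauville--Bogomolov form and $T(X)\subset H^2(X)$ for the transcendental part, which is an irreducible Hodge structure.
\end{convention}

\section{Preliminaries}

\subsection{Orbits}

\begin{theorem}[Voisin]\label{bound} Let $X$ be a projective hyper-K\"ahler variety. A subvariety of $X$ all of whose points have an orbit of dimension $\ge r$ has codimension $\ge r$.
\end{theorem}

\begin{proof} This is contained in \cite[Theorem 0.7]{V16}.
\end{proof}

\begin{lemma}\label{spec} In a smooth projective family over an irreducible base, if the very general fiber satisfies Conjecture \ref{conj}(i), then all fibers do.
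\end{lemma}

\begin{proof} We may assume the base is a smooth curve $C$. The geometric generic fiber is isomorphic, as a scheme, to a very general fiber \cite[Lemma 2.1]{Via13}, so it contains a subvariety $W$ as required. Choose a place of $\overline{\C(C)}$ over the given point of $C$. The reduction of a subvariety at this place is equidimensional of the same dimension, and its closed points all lift. Since reduction preserves rational equivalence, the reduction of $W$ has the required property.
\end{proof}

\subsection{The intermediate Jacobian fibration and its twists}

Let $V\subset\PP^5$ be a cubic fourfold. We write $B:=(\PP^5)^\vee$, and $V_b$ for the hyperplane section given by $b\in B$.

\begin{theorem}[Laza--Sacc\`a--Voisin, Sacc\`a]\label{lsv} Let $V$ be very general. There is a projective variety $J$ of OG10-type, with a Lagrangian fibration $J\to B$, having the following properties.

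\noindent
(i) The fibers are irreducible. There is an open subset $J^\circ\subset J$, dense in each fiber, which is a commutative group scheme over $B$. If the singularities of $V_b$ consist of $k$ nodes, then $J_b^\circ$ is an extension of an abelian variety of dimension $5-k$ by $\mathbb G_m^k$.

\noindent
(ii) There is a correspondence inducing an isomorphism $H^4_{prim}(V)(1)\cong T(J)$.

\noindent
(iii) The lattice $\NS(J)$ has a basis $L,\Theta$, where $L$ is the pullback of a hyperplane, $q(\Theta)=-2$ and $q(L,\Theta)=1$. A Mukai flop $N$ of $J$ has a divisorial contraction $N\to\bar N$, which maps the strict transform of the prime divisor $\Theta$ onto a variety birational to $Z(V)$.
\end{theorem}

\begin{proof} Parts (i) and (ii) come from \cite{LSV}, where the fibers are described as compactified Prym varieties of \'etale double covers of irreducible plane quintics with the same singularities as $V_b$. For the group scheme, see also \cite{AF}, \cite{DMS}. Part (iii) is proven in \cite{Sac}.
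\end{proof}

\begin{lemma}\label{nodes} There are a point $b_0\in B$ and irreducible subvarieties $\Delta_k\subset B$ of codimension $k$ through $b_0$, for $0\le k\le5$, such that the singularities of $V_b$ consist of $k$ nodes for general $b\in\Delta_k$.
\end{lemma}

\begin{proof} A general cubic $G=\sum_{i<j<l\le4}a_{ijl}x_ix_jx_l$ has nodes at the five coordinate points of $\PP^4$ and is smooth elsewhere. For a general quadric $Q$, the fourfold $G+x_5Q=0$ is smooth. Its section by $x_5=\sum\epsilon_ix_i$ has equation $G+Q\sum\epsilon_ix_i$ to first order in $\epsilon$. Hence the germ of $B$ at $\epsilon=0$ maps isomorphically to the product of the versal deformation spaces of the five nodes. This property persists for nearby cubic fourfolds, and implies the lemma.
\end{proof}

Local $1$-forms on $B$ give vertical vector fields on $J$, whose flows are fiberwise translations. Regluing $J$ by a class $\tau\in H^1(B,\Omega^1_B)=\C$ gives the {\em Tate--Shafarevich twist\/} $J_\tau\to B$, see \cite[Section 7]{MarL}, \cite{AR}, \cite{DMS}. It is isomorphic to $J$ locally over $B$ in the analytic topology, and contains a $J^\circ$-torsor as an open subset. The twists form a deformation of $J$ in which, after scaling, $J_\tau$ has period $\sigma_J+\tau L$. For small $\tau$, they are hyper-K\"ahler manifolds.

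\subsection{From eightfolds to tenfolds}

\begin{proposition}\label{tenfold} Let $X$ be a very general polarized variety of $K3^{[4]}$-type and degree $2m^2$. There exist a projective variety $Y$ of OG10-type with Picard number $2$, a birational contraction $\pi\colon Y\to\bar Y$ of a prime divisor $E$, and a very general cubic fourfold $V$, such that:

\noindent
(i) $X$ is the normalization of $\pi(E)$, and pullback along $\nu\colon X\to\bar Y$ maps $T(Y)\subset H^2(\bar Y)$ isomorphically to $T(X)$;

\noindent
(ii) $Y$ is birational to a projective Tate--Shafarevich twist $Y'$ of the fibration $J$ of $V$;

\noindent
(iii) $H^2(X)$ and $H^2(Z(V))$ are Hodge isometric over $\QQ$.
\end{proposition}

\begin{proof} {\em Step 1.} Start with any very general cubic $V_0$, and let $N\to\bar N$ be as in Theorem \ref{lsv}. The image of $\Theta$ is the codimension $2$ component of the singular locus of $\bar N$. Its normalization $X_0$ is a symplectic variety \cite[Theorem 2.3]{Kal}. A $\QQ$-factorial terminalization of $X_0$ is isomorphic in codimension $1$ to $Z(V_0)$, which has Picard number $1$. It follows that $X_0\cong Z(V_0)$.

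By \cite[Proposition 4.5]{BaLe}, the small deformations $N_\epsilon$ of $N$ on which $\Theta$ stays a Hodge class admit contractions $N_\epsilon\to\bar N_\epsilon$. The $\bar N_\epsilon$ form the universal locally trivial deformation of $\bar N$, and $H^2(\bar N_\epsilon)=\Theta^\perp$. By local triviality, the normalizations $X_\epsilon$ of the codimension $2$ singular loci form a smooth deformation of $X_0$. Above this locus lies a single prime divisor of $N_\epsilon$, whose class is proportional to $\Theta$.

Consider the pullback $\nu^\ast\colon\Theta^\perp\to H^2(X_\epsilon)$, a map of spaces of dimension $23$. For $\epsilon=0$ it is nonzero on the symplectic class and on an ample class, so it is an isomorphism. It takes an open subset of one period quadric into the other, so it multiplies $q$ by a constant. The class $\Theta+2L\in\Theta^\perp$ has square $2$, and maps to a multiple of the polarization of $Z(V_0)$, which also has square $2$. The constant is therefore a square. We conclude that there are rational Hodge isometries
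\begin{equation}\label{isom}
H^2(N_\epsilon)\supset\Theta^\perp\ \cong\ H^2(X_\epsilon)\ ,
\end{equation}
and that the periods of the $X_\epsilon$ fill an open subset of the period domain of $K3^{[4]}$-type.

{\em Step 2.} Since $X$ is very general, the real plane spanned by its period contains no nonzero rational vector. The orbit of its period under the integral orthogonal group is then dense \cite{Ver}. Hence $H^2(X,\ZZ)$ is Hodge isometric to some $H^2(X_\epsilon,\ZZ)$. For $K3^{[4]}$-type this implies that $X$ and $X_\epsilon$ are birational, because $4-1$ is prime \cite[Section 9]{MarS}. As the Picard number is $1$, they are isomorphic. We set $Y:=N_\epsilon$, which gives (i). By \eqref{isom},
\[ \NS(Y)_\QQ\ \cong\ \langle2m^2\rangle\oplus\langle-2\rangle\ .\]
Thus $Y$ is projective, and has a primitive isotropic divisor class $\lambda$.

{\em Step 3.} The discriminant group $\ZZ/3$ of $H^2(Y,\ZZ)$ has no nonzero isotropic element, so $\lambda$ has divisibility $1$. We can thus write $H^2(Y,\ZZ)=U\oplus\Lambda_0$ with $\lambda$ in the hyperbolic plane $U$. The lattice $\Lambda_0$ is unique in its genus, hence isometric to $\langle L,\Theta\rangle^\perp$. The period of $Y$ has the form $\sigma_0+\tau\lambda$ with $\sigma_0\in\Lambda_{0,\C}$, and $(\Lambda_0,\sigma_0)$ is rationally Hodge isometric to $T(Y)\cong T(X)$. There are only countably many possible lattice identifications in this construction, so $\sigma_0$ is very general in the $20$-dimensional period domain of $\Lambda_0$. By Theorem \ref{lsv}(ii), the periods of the fibrations $J$ dominate the quotient of this domain by $O(\Lambda_0)$. Therefore $(\Lambda_0,\sigma_0)$ is Hodge isometric to $\langle L,\Theta\rangle^\perp\subset H^2(J,\ZZ)$ for a very general cubic $V$. Applying \eqref{isom} both to $X$ and to $Z(V)$ gives (iii).

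The Eichler transvections attached to $\lambda$ change $\tau$ by an arbitrary element of $q(\sigma_0,\Lambda_0)$, a dense subgroup of $\C$. So $H^2(Y,\ZZ)$ is Hodge isometric to $H^2(J_\tau,\ZZ)$ for some small $\tau$. For OG10-type, this implies that $Y$ and $Y':=J_\tau$ are birational \cite{Ono}. In particular $Y'$ is projective, and (ii) holds.
\end{proof}

\subsection{Powers of a cubic fourfold}

Let $K$ be the function field of the affine space of cubic forms in six variables. Let $V_K$ be the generic cubic, $h$ its hyperplane class, and $F_K$ its variety of lines. A cycle on $V_K^k$ is {\em tautological\/} if it is a polynomial in the $h_i$ and the diagonals. Tautological cycles are stable under pullback and pushforward along projections and diagonal embeddings, hence under composition of correspondences. We need two known facts (\cite[Section 2]{FLV}, \cite{Lat}):
\begin{itemize}
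\item tautological cycles on $V_K^k$ inject into cohomology for $k\le45$;
\item $\hh(F_K)$ is a direct summand of a finite sum of Tate twists of $\hh(V_K^2)$.
\end{itemize}

Write $\hh(V_K)=t(-1)\oplus\bigoplus_{i=0}^4\one(-i)$, so that the motive $t$ has realization $T:=H^4_{prim}(V)(1)$. By the first fact, both multiplication by $h$ and pushforward to $\PP^5$ vanish on $t$. The universal line gives a morphism $\alpha\colon t\to\hh(F_K)$, and taking products gives $\alpha^r\colon t^{\otimes r}\to\hh(F_K)$.

For $k\le4$, the following lemma is in \cite{FLV}. We push the same stratification argument, which goes back to \cite{V13}, a little further.

\begin{lemma}\label{taut} For $k\le8$, every cycle on $V_K^k$ is tautological.
\end{lemma}

\begin{proof} We use induction on $k$, and omit $K$ from the notation. In view of the decomposition of $\hh(V)$, it suffices to show that every morphism $t^{\otimes k}\to\one(\ast)$ is tautological. Note that by induction, cycles on $V^a\times F$ inject into cohomology when $a+2<k$.

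{\em Step 1. If $5\le k$, $r\le k$ and $c\in A^\ast(F)$, the morphism $\int_Fc\cdot\alpha^r$ is tautological.} Only $r=k$ needs proof. Suppose $c$ has positive codimension. The realization of $c\cdot\alpha^2$ is a map from $T\otimes T$ to $H^6(F)\oplus H^8(F)\cong T\oplus\QQ^2$. It is equivariant for the algebraic monodromy group $O(T)$, so it equals $q\otimes c'$, where $q$ is the intersection form and $c'$ is a multiple of a power of the Pl\"ucker class. As $2+2<k$, this equality holds modulo rational equivalence. So $\int c\cdot\alpha^k=q\otimes\int c'\cdot\alpha^{k-2}$ is tautological.

For $c=1$ we use Voisin's rational self-map of $F$, which has degree $16$ \cite{V04}. It sends $\ell$ to the line $\ell'$ such that $2\ell+\ell'$ is a plane section. Resolve it by morphisms $\varphi_1,\varphi_2\colon\wt F\to F$, of degrees $1$ and $16$. A family of plane sections acts as zero on $t$, so $\varphi_2^\ast\alpha=-2\varphi_1^\ast\alpha$. This gives $16\int\alpha^k=(-2)^k\int\alpha^k$, whence $\int\alpha^k=0$.

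{\em Step 2.} A set of at most $8$ distinct points of $\PP^5$ imposes independent conditions on cubics, unless $5$ of them are collinear or $8$ of them lie on a plane conic \cite{Cou}. Over the open subset of $(\PP^5)^k$ where the conditions are independent, the $k$-th fiber power of the universal cubic is a vector bundle. By localization and B\'ezout's theorem, any cycle on $V^k$ is a polynomial in the $h_i$ plus a sum of cycles supported on the following loci (up to permuting the factors).

(a) {\em Two points coincide.} These cycles are tautological by induction.

(b) {\em The first five points lie on a line of $V$.} This locus is dominated by a tower of $\PP^1$-bundles over $F\times V^{k-5}$. Since $h$ kills $t$, the resulting morphisms have the form $\int_F\alpha^5\cdot\gamma$, with $\gamma\colon t^{\otimes(k-5)}\to\hh(F)(\ast)$. The ring $H^\ast(F)$ is generated by $T$ and the Pl\"ucker class. By invariant theory for $O(T)$, the morphism $\gamma$ is homologous to a sum of permutations of terms $q^{\otimes s}\otimes(c\cdot\alpha^{k-5-2s})$ with $c\in A^\ast(F)$. As $(k-5)+2<k$, it is equal to this sum, and Step 1 applies.

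(c) {\em $k=8$, and two lines of $V$ contain four points each.} We obtain morphisms $\gamma\circ(\alpha^4\otimes\alpha^4)$ with $\gamma\in A^\ast(F\times F)$. After embedding $\hh(F)$ in a sum of twists of $\hh(V^2)$, these are compositions of cycles on $V^4$ and $V^6$. They are thus tautological.

(d) {\em $k=8$, and all points lie on a conic of $V$.} As $V$ contains no plane, its conics are parametrized by a $\PP^3$-bundle $H\to F$, via the residual line. Singular conics are accounted for by (b) and (c). The remaining morphisms have the form $\int_H\gamma\cdot\beta^8$, where $\gamma\in A^\ast(H)$ and $\beta\colon t\to\hh(H)$ is given by the universal conic. A conic and its residual line add up to a plane section, so $\beta$ is the pullback of $-\alpha$. The projection formula and Step 1 finish the proof.
\end{proof}

\begin{proposition}\label{nilV} Let $V$ be a very general cubic fourfold, and $M$ a finite sum of Tate twists of $\hh(V^4)$. Every homologically trivial endomorphism of $M$ is nilpotent, and every Hodge endomorphism of $H^\ast(M)$ is algebraic.
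\end{proposition}

\begin{proof} For the first statement we can replace $V$ by $V_{\bar K}$ \cite[Lemma 2.1]{Via13}. A given endomorphism is defined over a finite Galois extension $K'/K$. The homologically trivial endomorphisms over $K'$ form a non-unital $\QQ$-algebra, on which the Galois group acts. An invariant element is a matrix of homologically trivial cycles on $V_K^8$, hence is zero by Lemma \ref{taut}. By the Bergman--Isaacs theorem \cite{BI}, a $\QQ$-algebra on which a finite group acts without nonzero invariants is nilpotent.

For the second statement, the Hodge group of $T$ is $SO(22)$. Its invariants in $T^{\otimes k}$ are generated by $q$ for $k\le8$, so all Hodge classes on $V^8$ are tautological.
\end{proof}

We also note that $\alpha$ is split injective. Indeed, by the Beauville--Donagi isometry, $\alpha$ has a left inverse in cohomology which is built from its transpose and the square of the Pl\"ucker class, and Lemma \ref{taut} applies with $k=2$. Since $A_{-i}(F^a)=0$, this gives
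\begin{equation}\label{eff}
\Hom\bigl(t^{\otimes a}(-i),\one\bigr)=0\quad\hbox{for all}\ i\ge1\ .
\end{equation}
From now on $t$ denotes the corresponding motive of the complex cubic $V$. It satisfies \eqref{eff} as well, and $\Hom(t,\one)=A_1(V)_{hom}$.

\subsection{Isogenies}

\begin{theorem}[Markman, Kapustka--Kapustka]\label{isog} Let $X$ and $X'$ be projective varieties of $K3^{[n]}$-type whose second cohomology groups are Hodge isometric over $\QQ$. They are joined by a chain of such varieties, in which any two consecutive members are birational or twisted derived equivalent.
\end{theorem}

\begin{proof} In \cite{MarI}, a rational Hodge isometry is factored, up to sign, into parallel transport Hodge isometries and isometries induced by twisted hyperholomorphic vector bundles. The former relate birational varieties. The latter bundles are kernels of twisted derived equivalences by \cite{KK}, cf. also \cite{MSYZ}.
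\end{proof}

\begin{corollary}\label{nilX} Let $X$ and $V$ be as in Proposition \ref{tenfold}. Let $M$ be the sum of $\hh(X)$ and finitely many motives $t^{\otimes a}(i)$ with $a\le4$. Then the conclusions of Proposition \ref{nilV} hold for $M$.
\end{corollary}

\begin{proof} Birational hyper-K\"ahler varieties have isomorphic motives \cite{Rie}. If $X_1$ and $X_2$ are twisted derived equivalent, the Mukai vectors of the kernels exhibit $\hh(X_1)$ as a summand of a sum of twists of $\hh(X_2)$, by Riemann--Roch (cf. \cite{Huy}). Finally, $\hh(Z(V))$ is a summand of a sum of twists of $\hh(V^4)$ \cite[Theorem 1.1]{FLV}. By Proposition \ref{tenfold}(iii) and Theorem \ref{isog}, the same is then true of $M$.
\end{proof}

\subsection{The LLV decomposition}\label{llv}

Let $M$ be a hyper-K\"ahler variety of dimension $2n$, and let $\wt H=\QQ e\oplus H^2(M)\oplus\QQ e'$ be the sum of $H^2(M)$ and a hyperbolic plane. The Lefschetz operators of classes in $H^2(M)$ and their duals generate the Looijenga--Lunts--Verbitsky algebra $\so(\wt H)$. Cup product with $\lambda\in H^2(M)$ corresponds to the element sending $e\mapsto\lambda$, $\mu\mapsto q(\lambda,\mu)e'$ and $e'\mapsto0$. The subalgebra generated by $H^2(M)$ is the irreducible module
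\[ V_{(n)}=\sym^n\wt H\big/\bigl(q^{\vee}\cdot\sym^{n-2}\wt H\bigr)\ ,\]
where $q^\vee\in\sym^2\wt H$ is the dual form and $1$ corresponds to $e^n$. By \cite{GKLR}, the full cohomology is
\begin{align}
H^\ast(M)&=V_{(4)}\oplus V_{(2,1)}\oplus V_{(2)}\oplus\QQ&&\hbox{in $K3^{[4]}$-type},\label{llv4}\\
H^\ast(M)&=V_{(5)}\oplus V_{(2,2)}&&\hbox{in OG10-type}.\label{llv10}
\end{align}
As a Hodge structure, the summand $V_\mu$ is a quotient of $\wt H^{\otimes|\mu|}(|\mu|-n)$, where $\QQ e=\QQ(0)$ and $\QQ e'=\QQ(-2)$.

\section{Main result}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{main} Let $X$ be a very general polarized variety of $K3^{[4]}$-type and degree $2m^2$. Then both parts of Conjecture \ref{conj} hold for $X$. Moreover, the subvariety $W_r$ of codimension $r$ in part (i) can be chosen such that
\[ \ima\bigl(A_0(W_r)\to A_0(X)\bigr)=S_{4-r}A_0(X)=\bigoplus_{j\le4-r}A_0(X)_{(2j)}\ .\]
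\end{theorem}

We keep the notation of Proposition \ref{tenfold}. We write $f\colon Y'\to B$ for the fibration, and $L$ for the pullback of a hyperplane. By \cite{Rie}, there is a correspondence inducing isomorphisms of graded rings $A^\ast(Y')\cong A^\ast(Y)$ and $H^\ast(Y')\cong H^\ast(Y)$. On zero-cycles it agrees with the birational map \cite[Theorem 3.3(iii)]{LV}. We use it to identify these rings.

\subsection{Splitting the zero-cycles of the tenfold}

Let $Y^\circ\subset Y'$ be the open $J^\circ$-torsor, and let $b_0$ be as in Lemma \ref{nodes}. A general complete intersection of five very ample divisors on $Y'$ is, over a Zariski neighborhood $B^\circ$ of $b_0$, a finite \'etale multisection $D\subset Y^\circ$. Over $B^\circ$, we define
\[ \mu(y):=\sum_{z\in D_{f(y)}}(y-z)\ \in J^\circ\ ,\qquad\psi(y):=y+\mu(y)\ \in Y^\circ\ .\]
These holomorphic maps are rational, because over the locus of smooth fibers $J$ is the relative Albanese scheme of $Y'$. Choosing a zero of $\mu$ as origin in a fiber $Y_b^\circ$, the map $\psi$ becomes multiplication by $d:=1+\deg(D/B)\ge2$.

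On the zero-cycles of an abelian variety of dimension $g$, pushforward along multiplication by $d$ is diagonalizable, with eigenvalues $1,d,\dots,d^g$ \cite{Bab}. As $A_0(Y')$ is generated by the points of smooth fibers over $B^\circ$, we obtain
\[ A_0(Y')=\bigoplus_{j=0}^5A_{[j]}\ ,\qquad A_{[j]}:=\ker(\psi_\ast-d^j)\ .\]
The projectors are induced by correspondences $\pi_j$ that are polynomials in the graph of $\psi$. By Mumford's theorem, the symplectic form satisfies $\psi^\ast\sigma=d^j\sigma$ for some $j$, and $\deg\psi=d^{10}$ forces $j=1$. So $\pi_j$ acts on holomorphic forms as the projector onto $H^{2j,0}$.

For $0\le k\le5$, we define
\[ Z_k:=f^{-1}(\Delta_k)\ ,\qquad\FF_k:=\ima\bigl(A_0(Z_k)\to A_0(Y')\bigr)\ .\]
By Theorem \ref{lsv}(i), $Z_k$ is irreducible of codimension $k$, and its general fiber over $\Delta_k$ is birational to $\PP^k\times A_b$, with $A_b$ an abelian variety of dimension $5-k$. The relative maximal rationally connected fibration gives a resolution $\wt Z_k$ of $Z_k$ and a morphism
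\[ \wt Z_k\ \to\ Q_k\qquad(\dim Q_k=10-2k)\]
of smooth projective varieties over $\Delta_k$, with rationally connected general fiber. In particular $A_0(\wt Z_k)=A_0(Q_k)$.

\begin{lemma}\label{easy} The group $\FF_k$ is stable under $\psi_\ast$, and is contained in $\bigoplus_{j\le5-k}A_{[j]}$.
\end{lemma}

\begin{proof} The group $\FF_k$ is generated by the points of $Y_b^\circ$, for $b$ in a dense open subset of $\Delta_k\cap B^\circ$. This set of points is preserved by $\psi$. On a given $Y_b^\circ$, the map to $A_0(Y')$ factors through $A_0(A_b)$, and $\psi$ induces multiplication by $d$ on $A_b$.
\end{proof}

\subsection{Orbits in the tenfold}

Let $L'\in\NS(Y)_\QQ$ be the isotropic class with $q(L,L')=1$. Then
\[ \wt H=\wt T\oplus\QQ L\oplus\QQ L'\ ,\qquad\wt T:=\QQ e\oplus T(Y)\oplus\QQ e'\ ,\]
and $\dim\wt T=24$. Let $\mathcal H_j\subset\sym^j\wt T$ denote the harmonic tensors. Under $\so(\wt T)$, we have
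\[ V_{(5)}=\bigoplus_{j+a+b=5}\mathcal H_j\cdot L^aL'^b\ ,\]
and the copies of $\mathcal H_j$ begin in cohomological degree $10-2j$. Hence the elements of degree $2k$ in the $\mathcal H_{5-k}$-isotypic part of $V_{(5)}$ form a space $C_k$ with basis
\[ w_{k,a}:=e^{5-k}L^aL'^{k-a}\qquad(0\le a\le k)\ .\]
The classes $w_{k,0}$ and $w_{k,k}$ are nonzero multiples of the cup powers $L'^k$ and $L^k$.

\begin{lemma}\label{key} For $1\le k\le5$, every element of $C_k$ is the class of a cycle $w\in A^k(Y)$ such that $w\cdot A_k(Y)\subset\FF_k$.
\end{lemma}

\begin{proof} Let $N_k\subset H^{2k}(Y)$ be the space of classes of such cycles. It contains $L^k$, which is a multiple of $Z_k$. Suppose $\Gamma$ is a $10$-cycle on $Y\times Y$, or on $Y'\times Y'$, supported on pairs of rationally equivalent points. The two projections then agree on zero-cycles supported on $\Gamma$, so that
\[ \Gamma_\ast(w)\cdot\gamma=(p_2)_\ast\bigl(\Gamma\cdot(w\times\gamma)\bigr)=(p_1)_\ast\bigl(\Gamma\cdot(w\times\gamma)\bigr)=w\cdot\Gamma^\ast(\gamma)\]
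for $\gamma\in A_k(Y)$. Therefore $\Gamma_\ast$ preserves $N_k$. We apply this to two correspondences.

{\em Step 1: the reflection.} By \cite{MarG}, the map $\Def(Y)\to\Def(\bar Y)$ is a double cover, whose involution induces the reflection in $E$. Two general deformations exchanged by the involution are isomorphic to the same deformation of $\bar Y$. The limit of the graphs is a cycle $s$ supported on $Y\times_{\bar Y}Y$, which acts on $H^\ast(Y)$ as a ring automorphism extending the reflection. The fibers of $\pi$ are rationally chain connected \cite{HM}, so $s$ preserves $N_k$. The reflection fixes $T(Y)$ and exchanges the lines $\QQ L$ and $\QQ L'$. Thus $s$ exchanges $w_{k,a}$ and $w_{k,k-a}$ up to scalars. In particular $w_{k,0}\in N_k$.

{\em Step 2: the vertical curves.} Let $\Gamma\subset Y'\times Y'$ be the image of the main component of $\wt Z_1\times_{Q_1}\wt Z_1$. We use the same letter for its action on cohomology. On a resolution of $\Gamma$, the two pullbacks of $L$ agree. So do the two pullbacks of $\sigma$, and hence of all of $T(Y)$. Thus $\Gamma$ commutes with the Lefschetz operators of $T(Y)\oplus\QQ L$. Since it preserves degrees, it commutes with their duals, and so with the Lie algebra
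\[ \pp=\so(\wt T)\oplus(L\wedge\wt T)\]
they generate. Also $\Gamma(1)=0$ and $\Gamma(L)=0$, while $\Gamma$ sends an ample class to a positive multiple of $Z_1$. Hence $\Gamma(L')\ne0$.

Give $L$, $\wt T$, $L'$ the {\em weights\/} $1$, $0$, $-1$. The algebra $\pp$ is the derived algebra of the corresponding parabolic. A homogeneous vector killed by $\pp$, in any finite-dimensional representation, is a highest weight vector. Its weight is therefore non-negative, and it is $\so(\wt H)$-invariant if the weight is $0$. This applies to the homogeneous components of the blocks of
\[ \Gamma=\begin{pmatrix}\Gamma_{11}&\Gamma_{12}\\ \Gamma_{21}&\Gamma_{22}\end{pmatrix}\quad\hbox{on}\quad V_{(5)}\oplus V_{(2,2)}\ .\]
So no block lowers weights, and the weight $0$ part of $\Gamma_{22}$ is a scalar $\delta$.

Let $x_1,\dots,x_{24}$ be an orthonormal basis of $\wt T_\C$. The operator $\Omega:=\sum_i(L\wedge x_i)^2$ commutes with $\pp$. On $V_{(5)}$ it is given by $\sum_i(x_i\partial_{L'}-L\partial_{x_i})^2$, and the relation $\sum x_i^2=-2LL'$ yields
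\[ \Omega(e^jL^aL'^b)=-2b(b+j+11)\,e^jL^{a+1}L'^{b-1}\ .\]
So $\Omega w_{k,a}$ is a nonzero multiple of $w_{k,a+1}$ for $a<k$. Now $V_{(5)}$ is generated over $\pp$ by the $\so(\wt T)$-invariant vector $w_{5,0}$, and its invariants are spanned by the $\Omega^aw_{5,0}$. It follows that $\Gamma_{11}$ is a polynomial in $\Omega$. The constant term vanishes since $\Gamma(1)=0$, and the linear term does not since $\Gamma(L')\neq0$. That is, for $a<k$,
\begin{equation}\label{tri}
\Gamma_{11}w_{k,a}\ \in\ \QQ^\ast w_{k,a+1}+\langle w_{k,a+2},\dots,w_{k,k}\rangle\ .
\end{equation}

By the branching rule for orthogonal groups, the multiplicity space of $\mathcal H_j$ in $V_{(2,2)}$ is the skew Schur functor $S_{(2,2)/(j)}\langle L,L'\rangle$. It vanishes for $j>2$, and has weights $-j,-j+2,\dots,j$ otherwise. Taking $j=0$, the vector $\Gamma_{21}w_{5,0}$ has weight $0$, so $\Gamma_{21}$ is homogeneous of weight $5$. Hence $\Gamma_{21}w_{k,a}$ has weight $5-k+2a$, and lies in the $\mathcal H_{5-k}$-isotypic part. We conclude that
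\begin{equation}\label{mix}
\Gamma_{21}w_{k,a}=0\ \ \hbox{if $k\le2$ or $a\ge1$}\ ,\qquad(\Gamma_{22}-\delta)\Gamma_{21}w_{k,0}=0\ .
\end{equation}

{\em Step 3.} If $k\le2$, then \eqref{tri} and \eqref{mix} show that the vectors $\Gamma^aw_{k,0}$ span $C_k$, and we are done. If $k\ge3$, then \eqref{mix} shows that $N_k$ contains
\[ (\Gamma-\delta)\Gamma w_{k,0}=(\Gamma_{11}-\delta)\Gamma_{11}w_{k,0}+\Gamma_{12}\Gamma_{21}w_{k,0}\ .\]
The last term lies in $C_k$ and has weights $\ge5-k$, so it only involves the $w_{k,a}$ with $a\ge3$. The displayed vector thus lies in $C_k$, and its first nonzero coefficient is that of $w_{k,1}$ or of $w_{k,2}$. Applying $\Gamma$ repeatedly, we find that $w_{k,a}\in N_k$ for all $a\ge2$. By Step 1, the same holds for all $a\le k-2$. Since $k\ge3$, this covers all values of $a$.
\end{proof}

\begin{proposition}\label{orbY} Let $1\le k\le5$.

\noindent
(i) There is equality $\FF_k=\bigoplus_{j\le5-k}A_{[j]}$.

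\noindent
(ii) The points of any $k$-dimensional constant cycle subvariety of $Y$ have their class in $\FF_k$.
\end{proposition}

\begin{proof} (i) In view of Lemma \ref{easy}, we must show that $A_{[j]}\subset\FF_k$ for $j\le5-k$. Lemma \ref{key} gives a cycle $w$ of class $L'^k$ with $w\cdot A_k(Y')\subset\FF_k$. Let $P=Y'_b$ be a smooth fiber over $B^\circ$, with origin as above and a symmetric ample class $\theta$ numerically proportional to $L'\vert_P$. The cycle $w\vert_P$ is homologous to a nonzero multiple of $\theta^k$. Multiplication by $w\cdot\theta^{5-j-k}$, followed by projection, gives a morphism
\[ \hh^j(P)\ \to\ \hh^{10-j}(P)(5-j)\ .\]
It is homologous to a nonzero multiple of the Lefschetz isomorphism \cite{Kue}, so it is an isomorphism by Kimura's nilpotence theorem \cite{Kim}. The zero-cycles of $\hh^{10-j}(P)$ form the $d^j$-eigenspace in $A_0(P)$. Each element of this eigenspace is therefore a component of a zero-cycle in $w\cdot A_k(P)$. The pushforward of such a zero-cycle lies in $\FF_k$, and so do its components, because $\FF_k$ is stable under $\psi_\ast$. These eigenspaces generate $A_{[j]}$ as $b$ varies, which proves (i).

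(ii) In degree $2k\le10$, the module $V_{(5)}$ is $\sym^kH^2(Y)$. The subspace $T(Y)\cdot\sym^{k-1}H^2(Y)$ lies in the sum of the $\mathcal H_j$-isotypic parts with $j\ge6-k$, so it meets $C_k$ trivially. It has codimension $k+1$, hence is a complement of $C_k$. Given an ample class $H$ on $Y$, we can thus find a cycle $w$ as in Lemma \ref{key} whose class is congruent to $H^k$ modulo $T(Y)\cdot H^{2k-2}(Y)$.

Let $O\subset Y$ be an irreducible constant cycle subvariety of dimension $k$. By Mumford's theorem $\sigma$, and hence all of $T(Y)$, vanishes on a resolution of $O$. So the zero-cycle $w\cdot O\in\FF_k$ has degree $H^k\cdot O>0$. Being supported on $O$, it is a nonzero multiple of the class of any point of $O$.
\end{proof}

\subsection{Descending to the eightfold}

Choose a resolution $\wt E$ of $E$ admitting morphisms
\[ j\colon\wt E\to Y\ ,\qquad j'\colon\wt E\to Y'\ ,\qquad p\colon\wt E\to X\ ,\]
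with $\pi j=\nu p$. The maps $j_\ast$ and $j'_\ast$ agree on zero-cycles, since they do so on general points. Let $\wt X\subset\wt E$ be a general hyperplane section, of degree $c$ over $X$, and consider the correspondence
\[ \Phi:={1\over c}\,(j\vert_{\wt X})_\ast(p\vert_{\wt X})^\ast\colon\ \ A_0(X)\ \to\ A_0(Y)\ .\]
The fibers of $\pi$ are rationally chain connected, and so
\begin{equation}\label{point}
\Phi(x)=[y]\quad\hbox{for all $x\in X$ and all $y\in\pi^{-1}(\nu(x))$}\ .
\end{equation}

\begin{proposition}\label{inj} There is a correspondence $\Psi$ such that $\Psi\circ\Phi$ is the identity on $A_0(X)$.
\end{proposition}

\begin{proof} Composing the correspondence of Theorem \ref{lsv}(ii) with pullback along the dominant rational map $\mu\colon Y'\dashrightarrow J$, and then with $\pi_1^\ast$, we get a morphism
\[ u\colon\ t\ \to\ \hh(Y)\ .\]
It is nonzero on holomorphic $2$-forms, so it maps $T$ isomorphically to $T(Y)$. Taking products gives morphisms $u^a\colon t^{\otimes a}\to\hh(Y)$. We collect them into
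\[ u^\bullet\colon\ \ M_0:=\bigoplus_{a=0}^4t^{\otimes a}\ \to\ \hh(Y)\ .\]
In cohomology $\Phi^\ast\pi^\ast=\nu^\ast$. By Proposition \ref{tenfold}(i), the image of $\Phi^\ast u^\bullet$ is thus $\bigoplus_{a\le4}\sym^aT(X)\subset H^\ast(X)$.

We now apply \eqref{llv4}, where $\wt H=\QQ\oplus T\oplus\QQ(-1)\oplus\QQ(-2)$. The summands other than $V_{(4)}$ have $|\mu|\le3$, so they are spanned by images of Hodge structures $T^{\otimes a}(-i)$ with $a\le4$ and $i\ge1$. Modulo such images, $V_{(4)}$ is spanned by the $e^{4-a}\cdot\sym^aT$, hence by the image of $\Phi^\ast u^\bullet$. By Corollary \ref{nilX}, there is therefore a sum $M_1$ of motives $t^{\otimes a}(-i)$, with $a\le4$ and $i\ge1$, and a morphism
\[ (\Phi^\ast u^\bullet,\ast)\colon\ \ M_0\oplus M_1\ \to\ \hh(X)\]
which is surjective in cohomology. This surjection has a Hodge section. By Corollary \ref{nilX}, that section is algebraic, and the composite is a unipotent endomorphism of $\hh(X)$. Hence the morphism has a section $(s_0,s_1)$ in the category of Chow motives.

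By \eqref{eff}, a morphism factoring through $M_1$ acts as zero on $A_0(X)=\Hom(\hh(X),\one)$. So the correspondence $\Psi$ defined by $\Psi^\ast:=u^\bullet\circ s_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Fix $0\le r\le4$, and set $k:=r+1$.

{\em Step 1: construction of $W_r$.} Let $g:=f\circ j'\colon\wt E\to B$. The divisor $j'(\wt E)$ has negative square, so it is not a multiple of $L$. The fibers of $f$ being irreducible, this means that $g$ is surjective. A general point of $\wt E$ lies on a rational curve in a fiber of $p$. This curve is not contracted by $g$, because the general fiber of $f$ is an abelian variety. A general linear subspace of codimension $k$ in $B$ thus has a non-empty preimage in $\wt E$, of dimension $9-k$, on which $p$ is generically finite. Writing $h_X$ for the polarization of $X$, this says that
\[ g^\ast[\Delta_k]\cdot p^\ast h_X^{9-k}\ >\ 0\ .\]
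The cycle $g^\ast[\Delta_k]$ is supported on $g^{-1}(\Delta_k)$. Hence $p(g^{-1}(\Delta_k))$ has an irreducible component $W_r$ of dimension $\ge9-k=8-r$.

Choose a component of $\wt E\times_{Y'}\wt Z_k$ mapping onto $W_r$, and let $W'\subset W_r\times Q_k$ be its image. For $(x,z)\in W'$, equality \eqref{point} shows that $\Phi(x)$ is the image of $[z]$ under the surjection
\[ A_0(Q_k)=A_0(\wt Z_k)\ \twoheadrightarrow\ \FF_k\ .\]
Since $\Phi$ is injective, the components of the fibers of $W'\to Q_k$ are constant cycle subvarieties of $X$. They cover $W_r$, and have dimension at least
\[ (9-k)-(10-2k)=r\ .\]
Theorem \ref{bound} now gives $\dim W_r=8-r$, which proves Conjecture \ref{conj}(i).

If $W'\to Q_k$ were not surjective, all its fibers would have dimension $\ge r+1$, contradicting Theorem \ref{bound}. So it is surjective, and we obtain
\begin{equation}\label{one}
\FF_k=\Phi\Bigl(\ima\bigl(A_0(W_r)\to A_0(X)\bigr)\Bigr)\ \subset\ \Phi\bigl(S_{4-r}A_0(X)\bigr)\ .
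\end{equation}

{\em Step 2: the opposite inclusion.} Let $O\subset X$ be any constant cycle subvariety of dimension $r$. All fibers of $E\to\pi(E)$ have positive dimension, so $\pi^{-1}(\nu(O))$ contains a subvariety of dimension $k$. By \eqref{point}, each of its points has class $\Phi(x)$, where $x\in O$. Proposition \ref{orbY}(ii) gives $\Phi(x)\in\FF_k$. So \eqref{one} is an equality, and by Proposition \ref{orbY}(i),
\[ \Phi\colon\ \ S_{4-r}A_0(X)\ \xrightarrow{\cong}\ \bigoplus_{j\le4-r}A_{[j]}\qquad(0\le r\le4)\ .\]

{\em Step 3: the projectors.} For $r=0$, this says that $\Phi$ identifies $A_0(X)$ with $\bigoplus_{j\le4}A_{[j]}$, with inverse $\Psi$. The correspondences
\[ \varpi_j:=\Psi\circ\pi_j\circ\Phi\qquad(0\le j\le4)\]
therefore cut out a decomposition with pieces $A_0(X)_{(2j)}:=\Phi^{-1}(A_{[j]})$, and this decomposition splits $S_\ast$. Finally, $\Phi^\ast\Psi^\ast$ is the identity on holomorphic forms by Mumford's theorem, and $\pi_j$ acts on forms as the projector onto $H^{2j,0}(Y)$. Hence $\varpi_j$ acts as the projector onto $H^{2j,0}(X)$.
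\end{proof}

\section{Some consequences}

\subsection{Special members}

\begin{corollary}\label{all} Let $X$ be any projective variety of $K3^{[4]}$-type with a divisor class of square $2m^2$, where $m\ge1$. Then Conjecture \ref{conj}(i) holds for $X$. In particular, $X$ contains a constant cycle Lagrangian subvariety.
\end{corollary}

\begin{proof} The quadric $q=2$ in $\NS(X)_\QQ$ has a rational point, so its rational points are dense in its real points. It meets the open ample cone. Hence $X$ has a primitive ample class of square $2m'^2$, for some integer $m'$. It remains to apply Theorem \ref{main} and Lemma \ref{spec} to the corresponding polarized family.
\end{proof}

\subsection{An Abel--Jacobi isomorphism}

\begin{proposition}\label{aj} Let $X$ and $V$ be as in Proposition \ref{tenfold}. There is a correspondence-induced map $A_0(X)\to A_1(V)_{hom}$ which restricts to an isomorphism
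\[ A_0(X)_{(2)}=S_1A_0(X)\cap A_0(X)_{hom}\ \xrightarrow{\cong}\ A_1(V)_{hom}\ .\]
Two points of $X$ are rationally equivalent if and only if they have the same image.
\end{proposition}

\begin{proof} The group $A_{[0]}=\FF_5$ is spanned by a point, since $Q_5$ is a point. The other $A_{[j]}$ consist of cycles of degree $0$. This gives the first equality.

In the notation of Proposition \ref{inj}, define
\[ v\colon\ A_0(Y)=\Hom(\hh(Y),\one)\ \to\ \Hom(t,\one)=A_1(V)_{hom}\ ,\qquad z\mapsto z\circ u\ .\]
We claim that $v\Phi$ is the required map. For a point $y\in Y$ we have $[y]\circ u^a=v(y)^{\otimes a}$. Moreover, $\Psi(z)$ depends only on the classes $z\circ u^a$. Since $\Phi$ takes points to points, the class $[x]=\Psi\Phi(x)$ of a point is determined by $v\Phi(x)$. This proves the last assertion.

By the definition of $u$, the map $v$ factors through $\pi_1$, so $v\psi_\ast=d\,v$. Evaluating on general points, we find $(\psi_\ast z)\circ u^a=d^a(z\circ u^a)$ for all $z\in A_0(Y)$. For $z\in A_{[1]}$, this forces $z\circ u^a=0$ when $a\neq1$. If in addition $v(z)=0$, then $\Psi(z)=0$. So $v\Phi$ is injective on $A_0(X)_{(2)}$.

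The morphism $\Phi^\ast u\colon t\to\hh(X)$ is injective in cohomology, hence split injective by Corollary \ref{nilX}. So $v\Phi$ is surjective. As it vanishes on $A_0(X)_{(2j)}$ for $j\ne1$, its restriction to $A_0(X)_{(2)}$ is surjective as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Abasheva and V. Rogov, Shafarevich--Tate groups of holomorphic Lagrangian fibrations, arXiv:2112.10921.

\bibitem{AF} D. Arinkin and R. Fedorov, Partial Fourier--Mukai transform for integrable systems with applications to Hitchin fibration, Duke Math. J. 165 (2016).

\bibitem{BaLe} B. Bakker and C. Lehn, A global Torelli theorem for singular symplectic varieties, J. Eur. Math. Soc. 23 (2021).

\bibitem{Bab} A. Beauville, Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne, Math. Ann. 273 (1986).

\bibitem{Beau} A. Beauville, On the splitting of the Bloch--Beilinson filtration, in: Algebraic cycles and motives, Vol. 2, Cambridge Univ. Press, 2007.

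\bibitem{BI} G. Bergman and I. Isaacs, Rings with fixed-point-free group actions, Proc. London Math. Soc. 27 (1973).

\bibitem{BL} M. Bolognesi and R. Laterveer, Double EPW sextics and the Voisin filtration on zero-cycles, arXiv preprint, October 2024.

\bibitem{CMP} F. Charles, G. Mongardi and G. Pacienza, Families of rational curves on holomorphic symplectic varieties and applications to 0-cycles, Compos. Math. 160 (2024).

\bibitem{CLZZ} Z. Chen, Z. Li, R. Zhang and X. Zhang, Filtrations on the derived category of twisted K3 surfaces, arXiv:2402.13793.

\bibitem{Cou} A. Couvreur, The dual minimum distance of arbitrary-dimensional algebraic-geometric codes, J. Algebra 350 (2012).

\bibitem{DMS} Y. Dutta, D. Mattei and E. Shinder, Twists of intermediate Jacobian fibrations, arXiv:2411.01953.

\bibitem{FLV} L. Fu, R. Laterveer and Ch. Vial, The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II, J. \'Ec. polytech. Math. 8 (2021).

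\bibitem{GKLR} M. Green, Y.-J. Kim, R. Laza and C. Robles, The LLV decomposition of hyper-K\"ahler cohomology, Math. Ann. 382 (2022).

\bibitem{HM} C. Hacon and J. McKernan, On Shokurov's rational connectedness conjecture, Duke Math. J. 138 (2007).

\bibitem{Huy} D. Huybrechts, Motives of isogenous K3 surfaces, Comment. Math. Helv. 94 (2019).

\bibitem{Kal} D. Kaledin, Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. 600 (2006).

\bibitem{KK} G. Kapustka and M. Kapustka, Constructions of derived equivalent hyper-K\"ahler fourfolds, arXiv:2312.14543.

\bibitem{Kim} S.-I. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005).

\bibitem{Kue} K. K\"unnemann, A Lefschetz decomposition for Chow motives of abelian schemes, Invent. Math. 113 (1993).

\bibitem{Lat} R. Laterveer, A remark on the motive of the Fano variety of lines of a cubic, Ann. Math. Qu\'e. 41 (2017).

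\bibitem{LV} R. Laterveer and Ch. Vial, Zero-cycles on double EPW sextics, Commun. Contemp. Math. 23 (2021).

\bibitem{LSV} R. Laza, G. Sacc\`a and C. Voisin, A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold, Acta Math. 218 (2017).

\bibitem{LLSS} C. Lehn, M. Lehn, C. Sorger and D. van Straten, Twisted cubics on cubic fourfolds, J. Reine Angew. Math. 731 (2017).

\bibitem{Lin} H.-Y. Lin, Lagrangian constant cycle subvarieties in Lagrangian fibrations, Int. Math. Res. Not. (2020).

\bibitem{MarG} E. Markman, Modular Galois covers associated to symplectic resolutions of singularities, J. Reine Angew. Math. 644 (2010).

\bibitem{MarS} E. Markman, A survey of Torelli and monodromy results for holomorphic-symplectic varieties, in: Complex and differential geometry, Springer, 2011.

\bibitem{MarL} E. Markman, Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type, in: Algebraic and complex geometry, Springer, 2014.

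\bibitem{MarI} E. Markman, Rational Hodge isometries of hyper-K\"ahler varieties of $K3^{[n]}$-type are algebraic, Compos. Math. 160 (2024).

\bibitem{MSYZ} D. Maulik, J. Shen, Q. Yin and R. Zhang, The D-equivalence conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles, Invent. Math. 241 (2025).

\bibitem{Maz} C. Mazzanti, Zero-cycles on moduli spaces of twisted sheaves and applications to double EPW quartics, arXiv:2605.18245.

\bibitem{Ono} C. Onorati, On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces, J. Algebraic Geom. 31 (2022).

\bibitem{Rie} U. Rie{\ss}, On the Chow ring of birational irreducible symplectic varieties, Manuscripta Math. 145 (2014).

\bibitem{Sac} G. Sacc\`a, Birational geometry of the intermediate Jacobian fibration of a cubic fourfold (with an appendix by C. Voisin), Geom. Topol. 27 (2023).

\bibitem{SYZ} J. Shen, Q. Yin and X. Zhao, Derived categories of K3 surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties, Compos. Math. 156 (2020).

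\bibitem{Ver} M. Verbitsky, Ergodic complex structures on hyperk\"ahler manifolds, Acta Math. 215 (2015), and erratum, arXiv:1708.05802.

\bibitem{Via13} Ch. Vial, Algebraic cycles and fibrations, Doc. Math. 18 (2013).

\bibitem{Via22} Ch. Vial, On the birational motive of hyper-K\"ahler varieties, J. Math. Pures Appl. 163 (2022).

\bibitem{V04} C. Voisin, Intrinsic pseudo-volume forms and $K$-correspondences, in: The Fano Conference, Univ. Torino, 2004.

\bibitem{V13} C. Voisin, The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{V16} C. Voisin, Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties, in: K3 surfaces and their moduli, Birkh\"auser, 2016.

\bibitem{Zh} R. Zhang, One-cycles on Gushel--Mukai fourfolds and the Beauville--Voisin filtration, Sci. China Math. 67 (2024).

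\end{thebibliography}

\end{document}
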